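\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sC}{\mathsf C}

\begin{document}

\title{Equiangular lines in dimensions 17 and 18 without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greaves, Syatriadi, and Yatsyna used an extensive computation to show that the largest equiangular line systems in $\R^{17}$ have 48 lines, and that $\R^{18}$ contains 57 equiangular lines. We give a proof of their theorem that can be checked by hand, starting from Niemeier's list of even unimodular lattices of rank 24.
\end{abstract}

\maketitle

\section{Introduction}

Lines through the origin of $\R^d$ form an \textbf{equiangular line system} if every two of them meet at the same angle. Write $N(d)$ for the largest size of such a system. The bounds $48\le N(17)\le 51$ go back to Lemmens and Seidel~\cite{LS}. The upper bound was lowered to 50 in~\cite{GKMS} and to 49 in~\cite{GY}, and Greaves, Syatriadi, and Yatsyna~\cite{GSY} closed the gap. Our purpose is to give a simpler proof of their result.

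\begin{theorem}\label{thm:main}
$N(17)=48$ and $N(18)\ge 57$.
\end{theorem}

The only earlier proof of $N(17)\le48$ that we know is the one in~\cite{GSY}. It enumerates 194 possible characteristic polynomials of a Seidel matrix and excludes them by further enumerations, linear programming certificates, and eight individual arguments. This takes several hours of computer time and also needs the nonexistence of a strongly regular graph with parameters $(49,16,3,6)$~\cite{BHMW}. We use none of these ingredients.

Two recent preprints go beyond dimension 17, both with computer assistance. Greaves, Phan, and Zhu~\cite{GPZ} extend the polynomial method to show that $N(19)=72$. Djaljapayan, Liao, and Yu~\cite{DLY} obtain $N(18)=57$, $N(19)=72$, and $N(20)=90$. The latter is the work closest to ours. It places the lines, together with some extra roots, in an even unimodular lattice of rank 24, and it also uses minuscule weights and the action of the frame operator on roots. Akiyama~\cite{Aki} uses a similar embedding for a strongly regular graph. Our root $r$ below is the switching root of Cao, Koolen, Munemasa, and Yoshino~\cite{CKMY}. Edge colourings and Latin squares were used to describe equiangular lines in lattices in~\cite{LMTY,MSY}.

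The \textbf{norm} of a vector $z$ is $z^2=z\cdot z$. We represent lines at angle $\arccos(1/5)$ by vectors of norm $5/2$ with inner products $\pm1/2$. For 49 such vectors in $\R^{17}$, the frame operator is close to $7I$, and we use this twice. First, it forbids short dual vectors. For a suitable choice of extra roots, this leaves twelve possibilities for the surrounding lattice. Second, it forces some roots to lie in the kernel of the difference between the two operators, which disposes of the lattices with few roots. The other lattices are handled by counting.

Section~\ref{sec:lower} contains the two constructions. In Section~\ref{sec:short} we bound the norms of dual vectors, and in Section~\ref{sec:cand} we derive the twelve cases. They are excluded in Sections~\ref{sec:kernel}, \ref{sec:hyper}, and~\ref{sec:latin}.

\section{Constructions of 48 and 57 equiangular lines}\label{sec:lower}

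The \textbf{points} of the root system $A_m$ are the projections of the standard basis vectors of $\R^{m+1}$ onto the hyperplane of coordinate sum zero. They sum to zero, and their differences are the roots. We identify a set of points with its sum, so that
\[
B\cdot B'=|B\cap B'|-|B||B'|/(m+1).
\]

The translates of $\{0,1,4\}$, $\{0,2,9\}$, $\{0,5,11\}$ modulo 19 form a Steiner triple system. The 48 triples that avoid $0$ lie on 18 points and pairwise share at most one point. They have norm $5/2$ and inner products $\pm1/2$, so $N(17)\ge48$, as in~\cite{LS}.

The next construction is due to Lin, Munemasa, Taniguchi, and Yoshino~\cite{LMTY}; see also~\cite{DLY}. We only describe its last twelve vectors differently. Let $P$ and $Q$ be the point sets of two orthogonal copies of $A_9$. Properly colour the edges of the complete graph on $Q$ with colours from $P$, and take the 45 vectors $p+q+q'$, where $p$ is the colour of $qq'$. Next write $P=\{p_1,\dots,p_4\}\cup P'$ with $|P'|=6$, and choose disjoint perfect matchings $M_1,\dots,M_4$ on $P'$. The twelve 5-sets $\{p_i\}\cup(P'\setminus e)$, for $e\in M_i$, pairwise share two or three points. All 57 vectors have norm $5/2$ and inner products $\pm1/2$, so $N(18)\ge57$.

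\section{Short dual vectors}\label{sec:short}

Suppose from now on that $\R^{17}$ contains 49 equiangular lines. By~\cite[Theorems 3.4 and 4.5]{LS}, more than $2d$ equiangular lines in $\R^d$ have common cosine $1/q$ with $q$ an odd integer, and $q=3$ allows at most $2d-2$ lines when $d\ge15$. The Gram matrix $G$ of $n$ lines in $\R^d$ satisfies $(\tr G)^2\le d\tr G^2$. This is the \textbf{relative bound} $n\le d(q^2-1)/(q^2-d)$ for $d<q^2$. It forces $q=5$, and for this angle it gives all but one entry of the table
\begin{equation}\label{eq:rel}
\begin{array}{c|ccccccc}
d&6&7&8&9&10&14&16\\ \hline
n\le&7&9&10&13&16&30&42.
\end{array}
\end{equation}
The remaining entry, $d=8$, is also known~\cite{GKMS}, and has a short proof. For 11 lines, the integer matrix $S=2G-5I$ has eigenvalue $-5$ three times, and its other eight eigenvalues satisfy $\sum(\theta-2)^2=7$. Modulo 2 we have $S\equiv J-I$, with characteristic polynomial $x(x+1)^{10}$, so 2 is not a multiple eigenvalue. The product of the nonzero numbers $\theta-2$ is an integer. By the AM--GM inequality, one $\theta$ equals 2 and the rest equal 1 or 3. Then $(S+5I)(S-I)(S-3I)$ is negative semidefinite with trace $-7$. This is impossible, since its eleven diagonal entries are odd.

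Let $x_1,\dots,x_{49}$ represent our lines. By~\eqref{eq:rel}, their span $V$ has dimension 17. We regard $V$ as a subspace of $\R^{24}$, write $\Pi_U$ for the orthogonal projection onto a subspace $U$, and put $z_V=\Pi_Vz$. Define
\[
T=\sum_i x_ix_i\tp-7\Pi_V .
\]
From $\tr G=245/2$ and $\tr G^2=3577/4$ we get
\[
\tr T=7/2,\qquad \|T\|=7/2,
\]
where $\|\cdot\|$ is the Frobenius norm. Call $z\in V$ \textbf{integral} if all $z\cdot x_i$ lie in $\Z$, and \textbf{half-integral} if they all lie in $\frac12+\Z$.

\begin{lemma}\label{lem:short}
\begin{enumerate}
\item[(i)] A nonzero integral vector has norm greater than $5/4$.
\item[(ii)] A half-integral vector $z$ satisfies $z\cdot Tz\ge 49/4-7z^2$ and $z^2\ge7/6$. If $z^2=7/6$, then $T=3zz\tp$.
\item[(iii)] Up to sign, at most one half-integral vector has norm at most $5/4$.
\item[(iv)] The product of the nonzero eigenvalues of $T$ has absolute value at least $1/2$.
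\end{enumerate}
\end{lemma}

\begin{proof}
(i) At most 42 lines are orthogonal to $z$, so after changing signs seven of the $x_i$ have $z\cdot x_i\ge1$. Their sum has norm at most $77/2$, whence $z^2\ge14/11$.

(ii) The first inequality follows from $(z\cdot x_i)^2\ge1/4$. Compare it with $z\cdot Tz\le\|T\|z^2$.

(iii) If there were two, $z$ and $z'$, then (i) applied to $z\pm z'$ would give $|z\cdot z'|<5/8$. The matrix $A=zz\tp+z'{z'}\tp$ would have $\|A\|<2$ and $\tr TA\ge7$, contrary to $\|T\|=7/2$.

(iv) Since $G-J/2$ is an integer matrix, the characteristic polynomial of $G$ lies in $\frac12\Z[x]$. Hence so does that of $T$.
\end{proof}

\section{Candidate lattices for 49 equiangular lines in 17 dimensions}\label{sec:cand}

We use Niemeier's classification~\cite{Nie} in the form of~\cite[Table 16.1]{CS}. There are 23 positive definite even unimodular lattices of rank 24 with roots. Each is generated by its root system and a listed glue code. The root system has rank 24, and its components share a Coxeter number $H$. The positive roots of a component with span $U$ satisfy $\sum\gamma\gamma\tp=H\Pi_U$.

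Let $e_1,e_2,e_3,r$ be orthogonal to each other and to $V$, with norms $1,1,1,2$. Put
\[
D_3=\{\pm e_i\pm e_j : i\neq j\},\qquad h=2e_1+r,\qquad y_i=x_i+h/2 .
\]
Then $y_i^2=4$ and $y_i\cdot y_j\in\{1,2\}$, so $D_3$, $r$, and the $y_i$ generate an even lattice $E$ of rank 21.

We embed $E$ as in~\cite{DLY}. By Meyer's theorem, a positive definite rational form in at least four variables represents every positive rational. Hence $E\otimes\mathbb Q$ embeds, one orthogonal basis vector at a time, in $\Lambda\otimes\mathbb Q$, where $\Lambda=E_8^3$. Moreover, any even lattice $E'\subset\Lambda\otimes\mathbb Q$ lies in an even unimodular one, namely $N=E'+(\Lambda+E')^*$. Indeed, $N$ is even, and a vector of $N^*$ has the form $\lambda+e$ with $\lambda\in\Lambda$, $e\in E'$, and $\lambda\cdot E'\subset\Z$, so it lies in $N$.

Let $W$ be the 3-dimensional orthogonal complement of $E$. We form $E'$ from $E$ by the first of the following rules that can be applied with rational vectors of $W$. If none applies, we take $E'=E$.
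\begin{enumerate}
\item[(a)] Given orthogonal $e_4,r'$ of norms $1,2$, adjoin $e_3-e_4$, $r'$, and $(e_1+e_2+e_3+e_4+r+r')/2$.
\item[(b)] Given orthonormal $e_4,e_5$, adjoin $e_3-e_4$ and $e_4-e_5$.
\item[(c)] Given $r'$ of norm 2, adjoin $r'$.
\end{enumerate}
Let $X$ and $Y$ be the components of the root system of $N$ that contain $D_3$ and $r$. For $z\in N$, the vector $z_V$ is integral or half-integral according as $z\cdot h$ is even or odd. In particular,
\begin{equation}\label{eq:gap}
z\in N\ \text{ and }\ z_V^2<7/6\quad\Longrightarrow\quad z\perp V .
\end{equation}

\begin{lemma}\label{lem:X}
Either $X=Y$ is one of $E_7,D_6,A_5,A_6$, or $X\ne Y$ and $X$ is one of $D_5,D_4,A_4,A_3$. If $X=D_4$, then no rational vector of $W$ has norm 2. If $X=A_3$, then $W$ does not contain two orthogonal roots.
\end{lemma}

\begin{proof}
If $X$ has type $D$ or $E$, then $D_3$ extends to a subsystem $D_4=\{\pm e_i\pm e_j\}$ of $X$, which is orthogonal to $V$ by~\eqref{eq:gap}. The roots not orthogonal to $D_4$ span $X$, and they too are orthogonal to $V$ by~\eqref{eq:gap}. So $X$ has rank at most 7, and $y_i$ projects to the weight $h/2$ or $e_1$ of $X$ according as $X=Y$ or not. A weight of norm $3/2$ forces $X=D_6$ or $E_7$. A weight of norm 1 forces $X=D_m$. Here $m\le5$, since otherwise (a) would have applied and given $X=Y$.

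Now let $X=A_m$, with $D_3$ on the points $p_1,\dots,p_4$. If $X=Y$, write $r=p_5-p_6$. Then $p_4-p_5\perp V$ by~\eqref{eq:gap}. For each further point $p_j$, let $z_j$ be the part of $p_j-p_1$ orthogonal to this $A_5$ if $X=Y$, or to $D_3$ if $X\neq Y$. It has norm $7/6$ or $5/4$ respectively, and $(z_j)_V$ is half-integral. For two such points, Lemma~\ref{lem:short}(iii) would make $(z_j)_V$ the projection of $(z_j\pm z_k)/2$, which has norm at most $3/4$. So there is at most one further point.

If $X=D_4$, a root of $W$ would be orthogonal to $e_4$, so that (a) would have applied. Hence no rule applied. Finally, two orthogonal roots of $W$ would make (b) applicable.
\end{proof}

In each case the projection of $y_i$ to $X$ is outside the root lattice. Having norm 4, the vector $y_i$ is therefore a shortest vector in a nonzero glue class. We sort the lines into \textbf{families} by this class, identifying $y_i$ with $h-y_i$. To list the families, take the glue words of norm 4 with the prescribed entry at $X$ and a nonzero entry at $Y$, and subtract $h/2$. The result is Table~\ref{tab:cases}, in the following notation.

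The letters $P,Q,R,S$ denote point sets of mutually orthogonal systems of type $A$, orthogonal to $D_3$ and $r$. A \textbf{frame} of $D_m$ is a basis in which the roots are $\pm e_i\pm e_j$. Up to signs and order, $D_4$ has three frames, and the others, including $D_3=A_3$, have one. The \textbf{half-spin} vectors are $(\pm\frac12,\dots,\pm\frac12)$ with a fixed parity of minus signs. The letter $a$ denotes a root of $Y$ orthogonal to $r$. The vectors $a$ and $u$, and the signs below, are constant on each family.
\begin{itemize}
\item $\sL(P,Q,R)$ consists of vectors $u\pm p\pm q\pm p'$, with $p\in P$, $q\in Q$, $p'\in R$. Two members share at most one point. So they are the \textbf{cells} of a partial Latin square with rows $P$, columns $Q$, and symbols $R$.
\item $\sE(P;Q)$ consists of vectors $u\pm p\pm(q+q')$. Again two members share at most one point. So they are the edges of a graph on $Q$, properly coloured by $P$.
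\item $\sC(D_m;Z)$ consists of vectors $e+t$, where $e$ is in a frame of $D_m$ and $t$ is in a fixed class of weights of norm $3/2$ of $Z$. There are 28 pairs $\pm t$ for $Z=E_7$ and 16 pairs of half-spin vectors for $Z=D_6$. For a set $Z$ of six points there are 10 pairs of complementary triples.
\end{itemize}

\begin{table}[ht]
\small
\begin{tabular}{r|l|l|l|p{3.5cm}|p{6.6cm}}
&$N$&$X$&$Y$&Words off $X$&Families\\ \hline
1&$A_{17}E_7$&$E_7$&$X$&3&triples from 18 points\\
2&$D_{10}E_7^2$&$E_7$&$X$&10, 21&half-spin vectors of $D_{10}$; $\sC(D_{10};E_7)$\\
3&$A_9^2D_6$&$D_6$&$X$&12, 50&$\sE(P;Q)$; 5-subsets of $P$; $|P|=|Q|=10$\\
4&$D_6^4$&$D_6$&$X$&230, 023, 302&$\sC(D_6^{(i)};D_6^{(i+1)})$, $i\in\Z/3$\\
5&$A_5^4D_4$&$A_5$&$X$&1110, 3001, 0302, 0033&$\sL(P,Q,R)$; $\sC(D_4;P)$, $\sC(D_4;Q)$, $\sC(D_4;R)$, one for each frame\\
6&$A_6^4$&$A_6$&$X$&150, 015, 501&$\sE(P_i;P_{i+1})$, $i\in\Z/3$; $|P_i|=7$\\
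7&$A_7^2D_5^2$&$D_5$&$D_5$&111, 402, 042&$\sL(P,Q,S)$ of shape $8\times8\times4$; $a/2$ plus a 4-subset of $P$; the same for $Q$\\
8&$A_7^2D_5^2$&$D_5$&$A_7$&111, 260, 402&$u+q+t$ with $q\in Q$ and $t$ half-spin in $D_5$; $\sE(P;Q)$ with constant $2u/3$; $\sC(D_5;P)$; $|P|=6$, $|Q|=8$\\
9&$D_4^6$&$D_4$&$D_4$&six hexacode words&$a/2\pm e\pm f$, with $e,f$ in frames of two of the other four components\\
10&$A_5^4D_4$&$D_4$&$A_5$&1120, 5102, 2051, 3300&$\sE(P;Q)$; $\sE(P;R)$; $\sL(Q,R,S)$; $\sC(A_3;P)$, where $S$ is the point set of $A_3\subset Y$; $|P|=|Q|=|R|=6$\\
11&$A_4^6$&$A_4$&$A_4$&not needed&\\
12&$A_3^8$&$A_3$&$A_3$&see below&
\end{tabular}
\medskip
\caption{The twelve cases. Words are given up to sign and symmetry. In Cases 3, 5, and 7 we have $u=0$.}\label{tab:cases}
\end{table}

In Case 12 the words of norm 4 have shape $2^40^4$ or $(\pm1)^4\,2\,0^3$. The four entries 2, respectively $\pm1$, occupy a block of the Steiner system $S(3,4,8)$, and the entry at $X$ is 2. Four blocks contain $Y$ but not $X$, and three contain both. Accordingly, label the other six components $X_{ij}$ by the edges of $K_4$. For each vertex $i$ there is a family $\sL$ on the three $X_{ij}$, which we call \textbf{square} $i$. Its constant is $v/2$, for a fixed unit vector $v$ in the span of $Y$. Two squares use opposite signs on their common component, since their inner products are not integers. For each perfect matching $ij|kl$ there is also a family of vectors $a/2\pm e\pm f$, with $e,f$ in the frames of $X_{ij},X_{kl}$.

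The \textbf{value} of a vector $z$ is $\bar z=z-z_V$. Each line has value zero, and so gives a linear relation between the values of its constituents. From now on, a \textbf{block} of a point set is a maximal subset of points with equal values.

\section{Roots in the kernel of $T$}\label{sec:kernel}

Call a root, or a component, \textbf{outer} if it lies outside $X\cup Y$. For an outer root $\gamma$ we have $\gamma\cdot x_i\in\{0,\pm1\}$. Let $\Gamma_\gamma$ be the graph on the $k$ vectors $x=\pm x_i$ with $\gamma\cdot x=1$, in which $x$ and $x'$ are adjacent if $x\cdot x'=-1/2$. Then
\[
T\gamma=\sum_{x\in\Gamma_\gamma}x-7\gamma_V .
\]
The \textbf{residues} $x-\gamma/2$ have norm 2 and are orthogonal to $\gamma$. Their inner products are $-1$ on edges and $0$ otherwise.

For an edge $xx'$, the \textbf{partner} $\gamma'=x+x'-\gamma$ is a root of $N$ with value $-\bar\gamma$. In particular, adjacent vertices belong to the same family. Take $\gamma=p_1-p_2$ and a family $\sL$ or $\sE$. A member through $p_1$ is adjacent to a member through $p_2$ exactly when they share a point, and the partner is the difference of their remaining points.

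Call $\gamma$ \textbf{perfect} if $\gamma\in V$ and $T\gamma=0$. A \textbf{perfect triple} is a set of three points whose differences are perfect.

\begin{lemma}\label{lem:roots}
Let $\gamma$ be an outer root.
\begin{enumerate}
\item[(i)] If $T\gamma\ne0$, then $(T\gamma)^2\ge7/6$. The bound improves to $5/4$ if $k$ is even, and to 2 if $\gamma\in V$.
\item[(ii)] If $T\gamma=0$, then $\gamma\perp V$, or $\gamma$ is perfect, or $\Gamma_\gamma$ consists of ten isolated vertices and $\bar\gamma^2=4/7$, or $\Gamma_\gamma$ consists of six disjoint edges and $\bar\gamma^2=2/7$.
\item[(iii)] If $\gamma$ is perfect, then $\Gamma_\gamma$ is a union of even cycles on 14 vertices. Some cycle has length at least 6, and the partners of any such cycle span two orthogonal copies of $A_2$ in $V\cap\gamma^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vector $T\gamma$ is integral for even $k$ and half-integral for odd $k$. If $\gamma\in V$, its norm is congruent to $k^2/2$ modulo 2. Now apply Lemma~\ref{lem:short}.

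(ii) Take inner products of $T\gamma=0$ with $\gamma$ and with each vertex. This shows that $k=7\gamma_V^2\le14$ and that every vertex has degree $k/2-5$.

(iii) The residues of a cycle sum to zero, so its vertices sum to a multiple of $\gamma$. Taking the inner product with a line orthogonal to $\gamma$ shows that the length is even. Not all lengths are 4. In a cycle of length $2l\ge6$, the partners of alternate edges form two orthogonal extended diagrams of type $A_{l-1}$, and each contains an $A_2$.
\end{proof}

\begin{lemma}
Case 6 does not occur.
\end{lemma}

\begin{proof}
The vector $z_7$ from the proof of Lemma~\ref{lem:X} has norm $7/6$. So $T=3z_7z_7\tp$, and $T\gamma=0$ for all outer roots. The outer components span 18 dimensions, and none of them fits in $W$. Hence some root $\gamma$, say of $P_i$, lies in neither $V$ nor $V^\perp$.

Its graph has at most 3 isolated vertices in $\sE(P_i;P_{i+1})$ and at most 5 in $\sE(P_{i-1};P_i)$, so it consists of six disjoint edges. The first family supplies at most two, since they occupy disjoint triples of $P_{i+1}$. Suppose the second supplies $s$ edges with a shared vertex and $t$ with a shared colour. Then $s+2t\le5$ and $2s+t\le7$, so $(s,t)=(3,1)$.

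The six partners are orthogonal, and $7\bar\gamma=\gamma-\sum\gamma'$. Thus $7\bar\gamma$ projects with norm 4 to the component of $\gamma$ and with norm 6 to that of $P_{i-1}$. A partner in $P_{i-1}$ has value $-\bar\gamma$, and applying the same conclusion to it gives $4=6$.
\end{proof}

Now suppose $X\ne Y$. The $2H-4$ roots $\rho$ with $\rho\cdot r=1$ give $H-2$ pairs $\pm w$, where $w=\rho-r/2$. These have norm $3/2$, inner products $\pm1/2$, and half-integral projections to $V$. Summing over the pairs, $A=\sum ww\tp$ satisfies
\begin{equation}\label{eq:A}
\tr TA\ge\tfrac74(H-2),\qquad \|A\|^2=\tfrac14(H-2)(H+6).
\end{equation}
By the Cauchy--Schwarz inequality, the span of $Y$ accounts for at least $\frac{49}4\cdot\frac{H-2}{H+6}$ of $\|T\|^2$. Therefore the positive outer roots satisfy
\begin{equation}\label{eq:budget}
\sum_\gamma(T\gamma)^2\le\frac{98H}{H+6}.
\end{equation}

\begin{lemma}
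Case 11 does not occur.
\end{lemma}

\begin{proof}
The operator $T^2+\frac34T$ has trace $119/8<15$. Its trace on the outer components is nonnegative, because $(T\gamma)^2$ is zero or exceeds $9/8$. The unit vector $z$ along $z_5$ has $z\cdot Tz\ge14/5$ by Lemma~\ref{lem:short}(ii), so it contributes more than $9.9$. Apply Cauchy--Schwarz to $T+\frac38I$ and $A$. By~\eqref{eq:A}, the span of the three vectors $w$ contributes at least $\frac4{33}(\frac{21}4+\frac{27}{16})^2-\frac{27}{64}>5.4$. These orthogonal spaces together contain $V$, a contradiction.
\end{proof}

If $X=D_4$, then every outer root with $T\gamma=0$ is perfect. Otherwise $\bar\gamma$ has norm $2$, $4/7$, or $2/7$. Then $\bar\gamma$, $(7\bar\gamma+2e_4)/4$, or $(7\bar\gamma+2e_4)/3$ has norm 2, contrary to Lemma~\ref{lem:X}.

\begin{lemma}
Case 9 does not occur.
\end{lemma}

\begin{proof}
The roots orthogonal to $\gamma$ in the span of a family that meets $\Gamma_\gamma$ lie in $A_1^4D_4$. This system does not contain $A_2^2$, so no root is perfect. The 48 positive outer roots then contribute at least 56 to~\eqref{eq:budget}, whose right side is 49.
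\end{proof}

In the next two proofs we use a simple fact about a $3\times4$ Latin rectangle on four symbols whose rows lie in one block. Its columns miss distinct symbols, and consequently its symbols lie in one block, as do its columns.

\begin{lemma}
Case 10 does not occur.
\end{lemma}

\begin{proof}
Give a positive outer root the score 7 if it is perfect, $-5$ if it lies in $V$ but is not perfect, and 0 otherwise. Write $\sigma$ for the total score of a point set. There are 45 such roots, so Lemma~\ref{lem:roots}(i) and~\eqref{eq:budget} give
\[
\sigma(P)+\sigma(Q)+\sigma(R)\ge21 .
\]
We show that $\sigma(Q)+\sigma(R)<0$ unless all blocks of $Q$ and $R$ are singletons. We then show that $\sigma(P)\le21$, and that a perfect root of $P$ creates a larger block in $Q$ or $R$. Together these give a contradiction.

\emph{The sets $Q$ and $R$.} A perfect root $q_1-q_2$ has at most eight vertices in each of $\sE(P;Q)$ and $\sL$. So it is of one of two kinds.
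\begin{enumerate}
\item[(I)] The vertices $q_1,q_2$ have the same three other neighbours, which lie in one block. Their rows have four cells each, in the same columns.
\item[(II)] They are joined to all four other vertices, and all blocks of $Q$ have even size. Their rows have three cells each, with the same columns and symbols, and these symbols lie in one block.
\end{enumerate}

Consider a perfect triple of kind (I). If it were a triangle, its vertices would see the same four colours, and the colour absent from the triangle would match them to only two vertices. So the triple is independent and is joined to the other three vertices. A perfect triple of kind (II) fills a $3\times3$ Latin subsquare. It also forces $Q$ to be one block, since with block sizes $(4,2)$ its six edges to the small block would have only two colours. In both kinds, no fourth point has perfect differences with the triple.

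Hence a block of size 6 has negative score. Without perfect triples, blocks of sizes $2,3,4,5$ score at most $7,-3,-6,-26$. By (I) and (II), a block of size 2 can be perfect only for sizes $(3,2,1)$, $(4,2)$, or $(2,2,2)$. For sizes $(3,2,1)$ the large block has no perfect root. So $\sigma(Q)<0$, unless all blocks are singletons or we are in one of two situations.

In the first, the sizes are $(3,3)$ and one block is a perfect triple. Its rows form a $3\times4$ rectangle, so $S$ is one block and the other rows avoid these four columns. Thus $\sigma(Q)=21-15$. The six roots on the four columns lie in $V$ and are not perfect. So $R$ has at most three perfect roots, and $\sigma(R)\le-9$.

In the second, the sizes are $(4,2)$ or $(2,2,2)$ and two different blocks contain perfect roots. One of these roots is of kind (II), so three symbols lie in a block. Every perfect root has a row containing three symbols from this block. These cells lie in three columns of a block of $R$, and different blocks of $Q$ give different blocks of $R$. Hence $R$ has sizes $(3,3)$, only two blocks of $Q$ contain perfect roots, and $\sigma(Q)\le9$. By symmetry, a block of $R$ that corresponds to a block of size 2 has no perfect root. The other block is not a perfect triple, by the previous paragraph with $Q$ and $R$ interchanged. So $\sigma(R)\le-18$. This proves the first claim.

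\emph{The set $P$.} The family $\sC$ spans at most 8 dimensions, so it has at most 10 lines. For a perfect root of $P$ it supplies at most 8 vertices, since ten residues in at most two cycles span at least 8 dimensions. The two graphs supply $k_Q,k_R\in\{0,4,6\}$ vertices. These are not both zero, so $Q$ or $R$ contains a partner, which lies in $V$.

Suppose $\sigma(P)>21$. Then there are four perfect roots, so there is a perfect triple. Each line of $\sC$ lies in the graphs of at most two of its three roots. So $\sC$ supplies at most 6 vertices to each, and we may assume $k_R=4$ and $k_Q\ge4$. The three colours then form a $K_4$ inside a block of $R$, and no fourth colour has perfect differences with them. To have $\sigma(P)>21$, the triple must be a block, and there must be a second block, of size 2 or 3, all of whose roots are perfect.

If $k_Q=4$, then $\sC$ supplies a 6-cycle. By Lemma~\ref{lem:roots}(iii), the second block has size 3. It gives a second $K_4$ on $Q$ or $R$, edge-disjoint from the first, which is impossible on six vertices.

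If $k_Q=6$, then $Q$ has values $\lambda,\lambda,\lambda,-\lambda,-\lambda,-\lambda$. All edges in two-coloured cycles on $Q$ then have value sum zero, so their colours lie in one block. A root of the second block therefore has $k_Q=0$ and $k_R=6$. Its 6-cycle and the $K_4$ make $R$ a single block. But then all colours used on $R$ lie in one block, a contradiction.
\end{proof}

\begin{lemma}
Case 12 does not occur.
\end{lemma}

\begin{proof}
Let $\gamma$ be an outer root with $T\gamma=0$. We first show that $\gamma$ is perfect or lies in $W$. Write $\gamma=e+e'$ in the frame of its component. The residues in its matching family are $\pm g\pm f$, where $f$ is in a frame of $A_3$ and $g=(e-e'\pm a)/2$. They lie in a copy of $D_5$, which does not contain $A_2^2$. So this family supplies at most one nontrivial component of $\Gamma_\gamma$, and no cycle longer than 4. In a square, two rows with at least three cells each give at least four edges. Hence $\Gamma_\gamma$ cannot consist of six disjoint edges, as it would have at most $2+2+1$.

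Suppose that $\Gamma_\gamma$ consists of ten isolated vertices, with residues $\beta_j$. Each of the other 39 lines has inner products $\pm1/2$ with the $\beta_j$, and these sum to zero. So the trace of $T$ on $U=\langle\beta_j-\beta_l\rangle$ is $18+39\cdot\frac54-63=\frac{15}4$. For each of the two vectors $w$, the part $\zeta$ of $w$ orthogonal to $\gamma$ and the $\beta_j$ has norm $\frac32-\frac54=\frac14$. For the 39 lines $x$ we have
\[
2\zeta\cdot x=2w\cdot x-\sum_j(w\cdot\beta_j)(x\cdot\beta_j)\equiv\frac12+\frac12\sum_jw\cdot\beta_j\pmod1 .
\]
If the right side is an integer, then $\zeta\perp V$ by Lemma~\ref{lem:short}(i), and $w_V^2\le5/4$. This cannot hold for both $w$: by Lemma~\ref{lem:short}(iii), $w_V$ would be the projection of $(w\pm w')/2$, which has norm at most 1. So for one $w$ we have $|\zeta\cdot x|\ge1/4$ on all 39 lines, and $2\zeta\cdot T(2\zeta)\ge11/4$.

The largest eigenvalue of $T$ now lies in $[11/4,7/2]$, and the positive eigenvalues sum to at least $\frac{15}4+\frac{11}4$. Hence the other nonzero eigenvalues satisfy $\sum|\theta|\ge6$ and $\sum\theta^2\le75/16$, so there are at least eight of them. The product of all nonzero eigenvalues has absolute value at most $\frac72(75/128)^4<\frac12$, contrary to Lemma~\ref{lem:short}(iv).

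Define the \textbf{cost} of an outer component to be $6\sum(T\gamma)^2$ over its six positive roots. By~\eqref{eq:budget}, the total cost is less than 236. For a perfect root, one square supplies a 6-cycle, and the other supplies 4 or 8 vertices. Four rows cannot share three columns and three symbols, so $T$ does not vanish on a whole component. Thus every cost is at least 21.

\emph{There is no perfect triple.} Suppose $X_{12}$ has one. Its rows fill a $3\times3$ subsquare of square 2, say. They cannot share just two columns and two symbols of square 1, so there they form a $3\times4$ rectangle. Hence $X_{13},X_{14}\subset V$, and the family $12|34$ is empty. The values on $X_{23}$ and $X_{24}$ have the form $\lambda(1,1,1,-3)$ and $\lambda'(1,1,1,-3)$.

If another matching family were empty, the squares would hold at least 40 lines by~\eqref{eq:rel}. Then $v\cdot Tv\ge3$, and the total cost would be at most $24(\frac{49}4-9)<6\cdot21$. So both are nonempty, and $\bar a=\pm4\lambda=\pm4\lambda'$. Squares 1 and 2 show that $\bar v$ and the values on $X_{12}$ are multiples of $\lambda$ too. We have $\lambda\neq0$, since otherwise $X_{34}$ would span $W$. As $\dim W=3$, at most one point of $X_{34}$ has its value in $\R\lambda$. So squares 3 and 4 have at most three cells each. Square 2 has at most $9+2$ cells, and the two matching families have at most 7 lines each by~\eqref{eq:rel}. The total is at most $16+11+6+14=47$.

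\emph{Adding the costs.} The parity of $k$ is additive in $\gamma$, so each component has at least two positive roots with even $k$. A component with no root in $\ker T$ therefore costs at least $4\cdot7+2\cdot\frac{15}2=43$. Call a component \textbf{rich} if it has a block of size at least 3. It then costs at least $2\cdot12+3\cdot7=45$. By Lemma~\ref{lem:X}, at most one component has roots in $W$, and all others cost at least 28. If all perfect roots lie in rich components, the total is at least $5\cdot43+21=236$, which is too much.

So some component that is not rich, say $X_{12}$, has a perfect root, with its 6-cycle in square 2. The three columns of this cycle lie in one block. No difference of two of them is perfect, since the cycle through their four cells would put three rows in one block. The same holds for the symbols. Hence $X_{23}$ and $X_{24}$ cost at least $3\cdot12+3\cdot7=57$ each. If $X_{12}$ is the only such component, the total is at least $2\cdot57+28+21+2\cdot43=249$. Otherwise a third component costs at least 57, and the total is at least $3\cdot57+2\cdot28+21=248$.
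\end{proof}

\section{Hyperplane sections}\label{sec:hyper}

In a family $\sC$, the vectors $t$ that occur with a given frame vector form a \textbf{cluster}. They have negative inner products, so a cluster is an antipodal pair or part of a regular tetrahedron centred at the origin. Different clusters use different pairs $\pm t$. Thus, if $m$ pairs and $c$ frame vectors are available and $j$ clusters are antipodal, the family has at most
\begin{equation}\label{eq:cluster}
\min(m+j,\ 4c-2j)
\end{equation}
lines. The members of a cluster have a common value, its \textbf{level}. Antipodal pairs and full tetrahedra have level zero.

Three triples in a cluster can be labelled $135$, $146$, $236$. Equating their values shows that the six points split into three couples with values
\begin{equation}\label{eq:couples}
c_1\pm\delta,\quad c_2\pm\delta,\quad c_3\pm\delta,\qquad c_1+c_2+c_3=0,
\end{equation}
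where $\delta$ is the level. If $\delta=0$, then four pairs $\pm t$ have value zero, and each difference $c_i-c_j$ accounts for two more pairs. So at most six pairs have value zero, unless all values vanish.

\begin{lemma}
Cases 1, 2, 3, 4, 7, and 8 do not occur.
\end{lemma}

\begin{proof}
\emph{Case 1.} Each of the 18 points lies in at most 8 triples, so there are at most 48.

\emph{Case 2.} By~\eqref{eq:rel} and~\eqref{eq:cluster}, there are at most $16+32$ lines.

In the other four cases $V$ is a hyperplane in the 18-dimensional space that carries the families. We may therefore treat values as real numbers, not all zero.

\emph{Case 3.} If the values on $P$ vanish, there are at most 13 five-sets. Every edge then joins opposite values, which allows at most 29 edges. So the values on $P$ do not vanish. By~\eqref{eq:rel} there are at most 10 five-sets, and at most six edges of $K_{10}$ are missing.

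Suppose the values on $Q$ do not vanish, and let $s$ be the smaller of the sizes of the two extreme blocks. A colour seen by both a highest and a lowest vertex occurs there on edges between these blocks. So the two vertices share at most $s$ colours, and their degrees in the complementary graph sum to at least $8-s$. Take $s$ disjoint such pairs. For $s\ge3$ this gives more than six missing edges. For $s\le2$ it does too, unless all edges among the $2s$ vertices are missing. In that event each pair shares no colour, and again more than six edges are missing.

So the values on $Q$ vanish, as do those of the colours in use. Exactly eight colours are then used, on at most 40 edges. Up to complementation, each five-set consists of the two unused colours and a triple. These triples lie on eight points and pairwise share at most one, so there are at most 8 of them.

\emph{Case 4.} Each family has at most 18 lines by~\eqref{eq:cluster}. A nonzero functional vanishes on at most 10 pairs of half-spin vectors. This follows from Sperner's theorem if it has no zero coordinate, and otherwise it vanishes on at most half of the pairs.

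We claim that a family has at most 16 lines if its half-spin values do not all vanish. A family with 17 or more has an antipodal cluster. If it has no tetrahedron, then its other five clusters have size 3, and all 16 pairs are used. But the fourth vertex of a cluster of level $\delta$ has value $-3\delta$, which is absurd when $|\delta|$ is largest.

If it has a tetrahedron, then up to signs and order the functional is $(x,x,y,y,z,z)$. The other twelve pairs have absolute values $|x\pm y|$, $|x\pm z|$, $|y\pm z|$, two pairs for each expression. A cluster of nonzero level uses each expression at most once. Because of the antipodal cluster we may assume $x=y$. It is then impossible for three of the six numbers to equal $\delta>0$ while another equals $3\delta$. So all clusters of size at least 3 have level zero. To reach 17 lines they need at least 11 pairs, which proves the claim.

Hence the values vanish on some component. One family then has zero frame values and nonzero half-spin values, and so has at most 14 lines by~\eqref{eq:cluster}. Another has the reverse, so it has at most five clusters and at most 17 lines. The third must have 18 lines, so the values vanish on two components. The second family must have five clusters, so only one frame vector has nonzero value. But then the first family is empty.

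\emph{Case 7.} The square has at most 32 cells. In each of the other two families, the 4-subsets have norm 2 and inner products $0,-1$, and they lie in 7 dimensions. Each connected set of them satisfies at most one linear relation. One that does has rank at least 3, since three vectors with entries $\pm1/2$ cannot sum to zero. So the family has at most 9 lines, and with 9 it spans $a$ and its copy of $A_7$. One family, say that of $P$, must have 9 lines, and the square must have at least 31 cells. Then $a$ and $P$ have value zero, and at least 31 of the 32 column--symbol pairs have value sum zero. Hence all values vanish.

\emph{Case 8.} The first family uses each half-spin vector at most once. So the three families have at most 16, 24, and 13 lines. If the last has 13, its clusters are a tetrahedron, three antipodal pairs, and a triple. Seven pairs then have value zero, so the values on $P$ and $D_5$ vanish. There are at least 20 edges, so some colour is a perfect matching and $\bar u=0$. Now every edge joins opposite values, which allows at most 16 edges.

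So there are at least 21 edges, and at least 13 lines in the first family. If the values on $Q$ vanish, then so do $\bar u$ and the values on $P$, since all six colours occur. This is impossible, as a nonzero functional vanishes on at most 8 half-spin vectors of $D_5$. Otherwise, note that three colours are perfect matchings, whose edges join opposite values. This forces two blocks of size 4. At most 16 edges join the blocks, and a colour used inside a block has at most two edges. So there are at most 20 edges, a contradiction.
\end{proof}

\section{Partial Latin squares of order six}\label{sec:latin}

Only Case 5 remains. Here the values span a plane $\Omega$. Let $W_P,W_Q,W_R,W_D$ be the subspaces spanned by the values on $P,Q,R,D_4$. Let $\ell$ be the number of cells, and let $n_P,n_Q,n_R$ be the sizes of the other three families. By~\eqref{eq:cluster} and~\eqref{eq:rel},
\begin{equation}\label{eq:n}
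n_P\le 12,\ 10,\ 9\quad\text{according as}\quad\dim(W_P+W_D)=0,\ 1,\ 2 .
\end{equation}

\begin{lemma}\label{lem:triples}
Suppose $W_P\ne0$.
\begin{enumerate}
\item[(i)] Any two clusters contain at most 6 lines together.
\item[(ii)] If $W_D=0$, then $n_P\le9$.
\item[(iii)] If $P$ has a block of size 5, then clusters have size at most 2 and nonzero level.
\item[(iv)] If $W_P=\Omega$, then $n_P\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use~\eqref{eq:couples} throughout. (i) A tetrahedron makes all block sizes even. A second cluster of size at least 3 must then have $\delta=0$, since the multiset $\{c_1,c_2,c_3\}$, with multiplicities reduced modulo 2, is invariant under translation by $2\delta$. This gives seven pairs of value zero, which is too many.

(ii) All levels are zero. If some cluster has size at least 3, apply~\eqref{eq:cluster} with $m=6$ and $j\le3$.

(iii) Such values do not have the form~\eqref{eq:couples}, and no triple has value zero.

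(iv) We may assume that some cluster has size at least 3. Suppose one has level zero. The $c_i$ are then not collinear, and two triples with the same nonzero value share two points. So each cluster has at most one more member than the number of pairs of value zero that it uses, and $n_P\le4+4$.

Otherwise there is a cluster of size 3 and level $\delta\neq0$. Work modulo $\R\delta$, where the $c_i$ are not all zero. One of the seven remaining pairs has value $\pm3\delta$. The others consist of triples made of couple $i$ and one point of couple $k$, with value $c_i-c_j\pm\delta$. Two remaining triples with equal values and at most one common point force a congruence $c_i\equiv c_j$ or $c_j\equiv0$. At most one of these six congruences holds. The first type involves only three pairs, at most one of value zero. The second involves only four pairs, none of value zero. In both cases the other three clusters hold at most five lines.
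\end{proof}

The next observation applies to subarrays and to any permutation of $P,Q,R$. Order the values by a generic linear functional, and suppose that the range on $P$ is positive and at least that on $Q$. A highest and a lowest row can share a symbol only by means of a lowest and a highest column. Hence
\begin{equation}\label{eq:extreme}
\text{these two rows contain at most $6+s$ cells,}
\end{equation}
where $s=0$ if the ranges differ, and otherwise $s$ is the smaller size of the two extreme blocks of $Q$.

\begin{lemma}\label{lem:planar}
If $W_P=W_Q=W_R=\Omega$, then $\ell\le24$.
\end{lemma}

\begin{proof}
Let $o(Q)$ be the largest intersection of the multiset of values on $Q$ with a nonzero translate of itself. Counting shared symbols shows that two rows with different values contain at most $6+o(Q)$ cells. The values on $Q$ are not collinear. So $o(Q)\le4$, with equality only for six distinct values that form two progressions, with the same difference, on parallel lines. Also $o(Q)\le2$ if $Q$ has a block of size 3 or three blocks of size 2, and $o(Q)\le1$ if it has a block of size 4.

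Assume $\ell\ge25$, and suppose first that $o(Q)\le2$. Then the rows cannot be paired off with different values, so $P$ has a block of size 4. Hence $o(P)\le1$, and by the same argument $Q$ and $R$ have blocks of size 4. Two pairs of rows now hold at most 7 cells each. The last two rows have equal values and hold at most $8+1+1$ cells, a contradiction.

So in each of $P,Q,R$ all blocks are singletons, apart from at most two of size 2. Some vertex of the convex hull of the values on $Q$ is a singleton. By~\eqref{eq:extreme}, after interchanging $P$ and $Q$ if necessary, two rows hold at most 7 cells. The other four hold at least 18, so two of them hold at least 10.

If these two rows have equal values, then $Q$ and $R$ have block sizes $(2,2,1,1)$, and their values are negatives of each other up to translation. Every other row then has at most $o(Q)\le3$ cells, so $\ell\le22$.

If they have different values, then $Q$ and $R$ each consist of two progressions, all with the same difference. Let $f(z)$ count the column--symbol pairs with value sum $z$, so that $\ell\le18+\sum_z(f(z)-3)_+$. The function $f$ is a sum of four convolutions of progressions. Only two of them can overlap, say those with lengths $(s,t)$ and $(6-s,6-t)$. A convolution $g$ with lengths $(s,t)$ satisfies $\sum_z(g(z)-j)_+=(s-j)_+(t-j)_+$. Split the threshold 3 between the two overlapping terms as $3+0$ or $2+1$, in the better order. For all $1\le s,t\le5$ this gives $\sum_z(f(z)-3)_+\le5$, so $\ell\le23$.
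\end{proof}

\begin{lemma}
Case 5 does not occur.
\end{lemma}

\begin{proof}
Put $m=n_P+n_Q+n_R$. We show that $\ell+m\le48$, using two further facts.

First, the twelve frame vectors and their negatives form a scaled root system $D_4$. So a hyperplane contains either at most three frame vectors or exactly two from each frame, and a plane contains at most three.

Second, let $\omega\in\Omega$ be orthogonal to $W_P$. Then $\ell$ is at most the number of column--symbol pairs whose sum is orthogonal to $\omega$. If $\omega$ is nonzero on both $Q$ and $R$, Cauchy--Schwarz bounds this number by 26, and by 22 unless $\omega$ is constant on five points of each. If $\omega$ is nonzero on just one of them, the number is at most 24.

\emph{Suppose $W_P+W_Q+W_R\ne\Omega$.} The frame vectors in use lie in a hyperplane. If there are at most three of them, then $\ell+m\le36+12$. Otherwise each family has at most two clusters, and $W_P,W_Q,W_R$ are not all zero. If none of them is zero, then $\ell\le30$ by~\eqref{eq:rel} and $m\le18$ by Lemma~\ref{lem:triples}(i). If one is zero, then $\ell\le26$ and $m\le8+8+6$.

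\emph{Suppose $W_P+W_Q\neq\Omega=W_P+W_Q+W_R$.} Take a nonzero $\omega\in\Omega$ orthogonal to $W_P+W_Q$. Only symbols orthogonal to $\omega$ occur. If there are at most three, then $\ell\le18$. If there are four, then $\ell\le24$, and $n_R\le8$ by~\eqref{eq:couples}. If $\omega\not\perp W_D$, then $P$ and $Q$ have at most four clusters together. So $n_P+n_Q\le16$, and we are done. We may therefore assume $W_D\subseteq W_P+W_Q$.

If $W_P=W_Q=0$, then $W_R=\Omega$. Either three symbols have value zero, so that $\ell\le18$ and $n_R\le2$, or else $\ell\le12$ and $n_R\le8$. Both suffice. So let $W_P\ne0$. Then $m\le30$ by~\eqref{eq:n} and Lemma~\ref{lem:triples}(ii). We may thus assume $\ell\ge19$, so four symbols occur and $\omega$ is a multiple of a root of $R$.

We claim that $\ell\le21$. Otherwise two symbols occur six times. They have value zero, and every block of $P$ has size at least 2. Then at most 20 cells have symbols of value zero, and any other symbol occurs at most four times. So a third symbol occurs six times. The block sizes are then $(3,3)$, and $\ell\le18+3$ after all.

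Only four pairs of triples of $R$ are orthogonal to $\omega$. If $W_D\ne0$, then not all four clusters are antipodal, so $n_R\le7$ and $m\le27$. If $W_D=0\ne W_Q$, then $m\le9+9+8$. If $W_D=W_Q=0$, then $\ell\ge19$ gives $P$ a block of size 5, so $n_P=0$ and $m\le20$.

\emph{Suppose that any two of $W_P,W_Q,W_R$ span $\Omega$.} If all three equal $\Omega$, then $\ell+m\le24+24$ by Lemmas~\ref{lem:planar} and~\ref{lem:triples}(iv).

Next let $W_Q=W_R=\Omega\ne W_P$, so that $n_Q,n_R\le8$. If $W_P=0$, then $\ell\le4^2+1+1$, since $Q$ and $R$ have at least three blocks each. This suffices. Otherwise $n_P\le10$, and we may assume $\ell\ge23$. Then $\omega\perp W_P$ is constant on five columns and five symbols, which carry all but at most one cell. The values are constant on neither of these 5-sets. By~\eqref{eq:extreme}, the $5\times5$ array has a pair of parallel lines with at most 7 cells, or two disjoint such pairs with at most 8 each. So $\ell=23$. If $W_D\subseteq W_P$, then $n_Q=n_R=0$, since no triple of $Q$ or $R$ is orthogonal to $\omega$. Otherwise $m\le9+8+8$.

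Finally let $W_P$ and $W_Q$ be distinct lines. Then $m\le28$ by~\eqref{eq:n} and Lemma~\ref{lem:triples}(ii). The cells with a given symbol lie in one block of rows and one block of columns. Let $s\ge t$ be the largest block sizes of $P$ and $Q$ respectively. If $t\le3$, then $\ell\le18$. If $(s,t)=(4,4)$, $(5,4)$, or $(5,5)$, then $\ell\le20$, $22$, or $26$. So we may assume $s=5$, $t\ge4$, and $m\ge23$, and hence $n_P,n_Q>0$. By Lemma~\ref{lem:triples}(iii) we have $W_P\subseteq W_D$, so $m\le8+9+9$. This settles $t=4$. If $t=5$, then also $W_Q\subseteq W_D$, so $W_D=\Omega$. Then $P$ and $Q$ have at most three clusters each, and $m\le6+6+9$.
\end{proof}

All twelve cases are excluded, so $N(17)\le48$. Together with Section~\ref{sec:lower}, this proves Theorem~\ref{thm:main}.

\section{Conclusion}

Apart from textbook facts, the proof relies on two theorems of Lemmens and Seidel to fix the angle, and on the theorems of Meyer and Niemeier. It also reproves the result of~\cite{BHMW}. Indeed, if $A$ were the adjacency matrix of a strongly regular graph with parameters $(49,16,3,6)$, then $2I-A+J/2$ would be the Gram matrix of 49 equiangular lines in $\R^{17}$.

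A division into cases remains. It would be interesting to find a single inequality that replaces the counts in Sections~\ref{sec:hyper} and~\ref{sec:latin}.

\begin{thebibliography}{99}

\bibitem{Aki} K. Akiyama, \emph{Nonexistence of a strongly regular graph with parameters $(266,45,0,9)$: a certificate-free Lean proof}, arXiv:2609.08319.

\bibitem{BHMW} F. C. Bussemaker, W. H. Haemers, R. Mathon, and H. A. Wilbrink, \emph{A $(49,16,3,6)$ strongly regular graph does not exist}, European J. Combin. \textbf{10} (1989), 413--418.

\bibitem{CKMY} M.-Y. Cao, J. H. Koolen, A. Munemasa, and K. Yoshino, \emph{Maximality of Seidel matrices and switching roots of graphs}, Graphs Combin. \textbf{37} (2021).

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{DLY} V. Djaljapayan, Z.-Q. Liao, and W.-H. Yu, \emph{Real equiangular lines in dimensions 18--20 and sharp fixed-angle bounds}, arXiv:2611.34855.

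\bibitem{GKMS} G. Greaves, J. H. Koolen, A. Munemasa, and F. Sz\"oll\H{o}si, \emph{Equiangular lines in Euclidean spaces}, J. Combin. Theory Ser. A \textbf{138} (2016), 208--235.

\bibitem{GPZ} G. Greaves, H. A. Phan, and H. Zhu, \emph{Equiangular lines in dimension 19 and the lattice of a Seidel matrix}, arXiv:2612.07140.

\bibitem{GSY} G. R. W. Greaves, J. Syatriadi, and P. Yatsyna, \emph{Equiangular lines in Euclidean spaces: dimensions 17 and 18}, Math. Comp. \textbf{92} (2023); arXiv:2104.04330.

\bibitem{GY} G. R. W. Greaves and P. Yatsyna, \emph{On equiangular lines in 17 dimensions and the characteristic polynomial of a Seidel matrix}, Math. Comp. \textbf{88} (2019), 3041--3061.

\bibitem{LS} P. W. H. Lemmens and J. J. Seidel, \emph{Equiangular lines}, J. Algebra \textbf{24} (1973), 494--512.

\bibitem{LMTY} Y.-C. R. Lin, A. Munemasa, T. Taniguchi, and K. Yoshino, \emph{Sets of equiangular lines in dimension 18 constructed from $A_9\oplus A_9\oplus A_1$}, arXiv:2503.06377.

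\bibitem{MSY} A. Munemasa, F. Sz\"oll\H{o}si, and K. Yoshino, \emph{Sets of equiangular lines in dimension 18 constructed from $A_5^3\oplus A_1^4$}, arXiv:2606.10421.

\bibitem{Nie} H.-V. Niemeier, \emph{Definite quadratische Formen der Dimension 24 und Diskriminante 1}, J. Number Theory \textbf{5} (1973), 142--178.

\end{thebibliography}

\end{document}
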